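# Degree sums, independent sets and the number of cycles in a 2-factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kashima conjectured an extension of Ore's theorem to 2-factors with at most $k$ cycles, and proved it for $k=2$ and for claw-free graphs. We prove it for every $k$ and all graphs of order at least $(k+1)^3$. For graphs of every order we prove it with an additive error $k^2$ in the degree sum. We also show that a conjecture of Faudree, Magnant, Ozeki and Yoshimoto on claw-free graphs holds with finitely many exceptions, and that exceptions exist.

## 1. Introduction

Graphs are finite and simple. We write $n$, $\delta$ and $\alpha$ for the order, minimum degree and independence number of $G$. Let $\sigma_r$ be the least degree sum of $r$ independent vertices, with $\sigma_r=\infty$ if $\alpha<r$. Consider the condition

$$d(v)\ge |I|+1\quad\text{for every independent set } I \text{ and every } v\in I. \tag{$*$}$$

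It holds whenever $\delta>\alpha$. Niessen [8] proved that $\delta>\alpha$ forces a 2-factor, and Kashima [4] proved that $(*)$ does. Two conjectures concern the number of cycles.

**Conjecture A** (Kashima [4]). If $G$ satisfies $(*)$ and $\sigma_{k+1}\ge n$, then $G$ has a 2-factor with at most $k$ cycles.

The case $k=1$ follows from Ore's theorem [9]. Kashima proved the conjecture for $k=2$, and for graphs with a cut set $S$ leaving at least $|S|+k-1$ components [4]. In [5] he proved it for claw-free graphs, by passing to line graphs through Ryjáček's closure. Kouider and Lonc [7] showed that $\sigma_{k+1}\ge n$ gives a cover by $k$ cycles, edges or vertices, but these may overlap.

Our main theorem needs no forbidden subgraph.

**Theorem 1.** *Let $k\ge1$, and let $G$ satisfy $(*)$ and $\sigma_{k+1}\ge n$. Then $G$ has a 2-factor with at most $k$ cycles in each of the following cases:*

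*(a) $n\ge (k+1)^3$;*

*(b) $\sigma_{k+1}\ge n+k^2$;*

*(c) $(*)$ holds with $|I|+4k+2$ in place of $|I|+1$.*

The degree sum in (a) is best possible. Join one vertex to $k+1$ disjoint copies of $K_q$, where $q\ge k+2$. This graph satisfies $(*)$ and has $\sigma_{k+1}=n-1$, but each of its 2-factors has at least $k+1$ cycles.

Taking $k+1=\lceil n/\delta\rceil$ in (a) gives a sharp quantitative form of Niessen's theorem: *if $\delta>\alpha$ and $\delta\ge 2n^{2/3}$, then $G$ has a 2-factor with fewer than $n/\delta$ cycles.*

**Conjecture B** (Faudree, Magnant, Ozeki and Yoshimoto [2]). Every claw-free graph with $\delta>\alpha$ has a 2-factor with exactly $\alpha$ cycles.

This conclusion was obtained in [2] when $\delta\ge 2n/\alpha-2$ and $n\ge 3\alpha^3/2$. Kashima [5] proved the conjecture with "at most" in place of "exactly".

**Theorem 2.** *A claw-free graph satisfying $(*)$ has a 2-factor with exactly $r$ cycles for every integer $r$ with $\alpha\le r\le (n-31\alpha)/9$. Consequently Conjecture B holds whenever $n\ge3040$ or $\alpha\ge77$. It has counterexamples with $\alpha=2$ and with $\alpha=3$.*

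We do not prove Conjecture A in full. For each $k$, finitely many graphs remain, all with $n<(k+1)^3$ and $\sigma_{k+1}<n+k^2$. Nor do we list all the exceptions to Conjecture B.

The main new tool is Proposition 6, which takes the place of the claw-free closure. It holds for all $n$ and $k$, and reduces the problem to covering one side of a bipartite graph.

## 2. Systems of cycles

For a vertex set $A$, let $N(A)$ be the set of vertices outside $A$ with a neighbour in $A$, and let $N[A]=A\cup N(A)$. A *connected set* is a nonempty set inducing a connected subgraph. Two sets are *remote* if they are disjoint and no edge joins them. Otherwise they *touch*.

In any graph, fix a linear order $\prec$ on the connected sets: first by increasing $|N(A)|$, then by increasing $|A|$, with remaining ties broken arbitrarily.

A *system* is a subgraph whose components are cycles, single edges or single vertices. A *$k$-system* has at most $k$ components. A system *hits* a family of sets if it meets every member.

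We orient each component, regarding an edge as a closed walk of length two. The successor of $v$ is $v^+$, with $v^+=v$ for a single vertex. An *arc* is a sequence $v,v^+,v^{++},\dots$ of distinct vertices.

We use the following standard **exchange**. Let $u,\dots,x$ and $v,\dots,y$ be disjoint arcs of a system $F$, with $x\ne u$ and $y\ne v$. Suppose there are disjoint $u$–$v$ and $x$–$y$ paths with interiors outside $F$. Delete the edges and interior vertices of the two arcs, and add the two paths. (An edge component keeps its other traversal.) The one or two components involved become a single cycle.

The first lemma adapts an argument from [4].

**Lemma 3.** *Let $G$ satisfy $(*)$ and have a spanning $k$-system $F$. Then $G$ has a 2-factor with at most $k$ cycles that contains all but at most $5k$ edges of $F$.*

*Proof.* Let $v$ lie in a component $C$ that is not a cycle, and put $U=N(v)\setminus V(C)$. The set $\{v\}\cup U^+$ has at least $d(v)$ vertices, so it is not independent.

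If $v$ is adjacent to $u^+$ for some $u\in U$, insert $v$ between $u$ and $u^+$. Otherwise $U\cap U^+=\emptyset$, and $u^+w^+$ is an edge for some $u,w\in U$. Apply the exchange with the paths $uvw$ and $u^+w^+$.

In both cases $v$ moves into the other components without increasing their number, and they lose at most two edges. If $C$ was an edge, repeat this for its other end. We have reduced the number of components and deleted at most five edges. Iterate. ∎

The next lemma extends Pósa's cycle partition argument [10] to families of sets.

**Lemma 4.** *A family of connected sets with no $t+1$ pairwise remote members is hit by a $t$-system.*

*Proof.* We use induction on $t$, and may assume that the family is nonempty. Take a depth-first search forest. Let $v$ be a deepest vertex whose subtree $T_v$ contains a member $K$.

All vertices of $N(T_v)$ are ancestors of $v$. If there are none, let $C=\{v\}$. Otherwise let $a$ be the highest one, and let $x\in T_v$ be a neighbour of $a$. Let $C$ be the cycle or edge formed by $ax$ and the tree path from $a$ to $x$.

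In both cases $C$ contains $N(T_v)\cup\{v\}$. A member that avoids $C$ and meets $T_v$ would lie in the subtree of a child of $v$, which is impossible. So all members avoiding $C$ are remote from $K$. Apply induction to them in $G-C$. ∎

For a system $F$ and a set $P\subseteq V(F)$, let $[P]$ be the union of $P$ and all components of $G-F$ with a neighbour in $P$. The next lemma is a form of the Chvátal–Erdős successor argument [1], in the spirit of Veldman [11] and Kouider [6].

**Lemma 5.** *Let $\mathcal F$ be a family of connected sets and $A$ a connected set such that no $k$-system hits $\mathcal F\cup\{A\}$. Let $F_0$ be a $k$-system hitting $\mathcal F$, and let $H_0$ be the component of $G-F_0$ containing $A$.*

*Then there are a $k$-system $F$ hitting $\mathcal F$, a component $H$ of $G-F$ with $A\subseteq H\subseteq H_0$, and for each $u\in N(H)$ a nonempty arc $P_u$ starting at $u^+$, such that:*

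1. *each set $Q_u=[P_u]$ contains a member of $\mathcal F$;*
2. *the sets $H$ and $Q_u$ $(u\in N(H))$ are pairwise remote;*
3. *for $u\in N(H)$, no component of $G-F$ is adjacent to both $u$ and $u^+$.*

*Proof.* Choose $F$ and $H$, with $F$ hitting $\mathcal F$ and $A\subseteq H\subseteq H_0$, so that $|H|$ is minimum and then $|V(F)|$ is maximum. Minimality gives:

(†) Every $k$-system that contains $N(H)$ and meets $H$ misses a member of $\mathcal F$.

If such a system contains $V(F)\setminus Z$, where $Z\subseteq V(F)$, then the missed member lies in $[Z]$, because it is connected and meets $F$.

For $u\in N(H)$, let $u'$ be the next vertex of $N(H)$ on the same component of $F$. Let $S_u$ consist of the vertices strictly after $u$ and before $u'$. If $u'\ne u$, replace $S_u$ by a path through $H$. If $u'=u$, replace the whole component by an edge from $u$ to $H$. By (†), $[S_u]$ contains a member of $\mathcal F$.

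Let $P_u$ be the shortest initial arc of $S_u$ for which $[P_u]$ contains a member. Since $S_u$ avoids $N(H)$, the set $Q_u$ is remote from $H$.

Suppose $Q_u$ and $Q_v$ touch, where $u\ne v$. Choose initial arcs $P\subseteq P_u$ and $P'\subseteq P_v$ of minimum total length such that $[P]$ and $[P']$ touch. Their last vertices $x,y$ are joined by a path with interior outside $F\cup H$. Apply the exchange with this path and a $u$–$v$ path through $H$.

By (†), some member lies in $[P-x]\cup[P'-y]$. These two sets are remote, so the member lies in one of them. This contradicts the choice of $P_u$ or $P_v$, and proves (2).

Finally, a component violating (3) is not $H$. Inserting a path through it between $u$ and $u^+$ would enlarge $F$ without changing $H$. ∎

## 3. Reduction to a bipartite graph

Let $A_1,\dots,A_m$ be pairwise remote connected sets. Their *incidence graph* is the bipartite graph with sides $X=\{a_1,\dots,a_m\}$ and $S=\bigcup_i N(A_i)$, in which $a_i$ has neighbourhood $N(A_i)$.

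**Proposition 6.** *Suppose $G$ satisfies $(*)$ and has no spanning $k$-system. Then there are pairwise remote connected sets $A_1,\dots,A_m$ such that $|N(A_i)|\le m-1$ for all $i$, and no $k$-system of their incidence graph covers $X$.*

*Proof.* List the connected sets as $K_1\prec K_2\prec\cdots$. Among the families hit by no $k$-system, choose $\mathcal M$ minimising $\sum_{K_i\in\mathcal M}2^i$. Such families exist, since the singletons form one. No member of $\mathcal M$ contains another, as the larger could be discarded.

**Step 1: properties of a member.** Fix $A\in\mathcal M$. By minimality, some $k$-system $F_0$ hits $\mathcal M\setminus\{A\}$ together with all sets preceding $A$. Apply Lemma 5 to this $F_0$ and $\mathcal F=\mathcal M\setminus\{A\}$, obtaining $F$ and $H$.

Since $H$ avoids $F_0$, no connected subset of $H$ precedes $A$. Hence

$$|N(K)|\ge |N(A)|\quad\text{for every connected } K\subseteq H, \tag{1}$$

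$$|N(K)|>|N(A)|\quad\text{for every nonempty } K\subsetneq A. \tag{2}$$

For disconnected $K$, inequality (2) follows by considering one component of $K$.

By Lemma 5 and (1), $A$ belongs to a family of $|N(H)|+1\ge|N(A)|+1$ pairwise remote members of $\mathcal M$. In particular $|A|\ge2$, since otherwise $(*)$ would fail.

Let $A_1,\dots,A_m$ be a largest family of pairwise remote members of $\mathcal M$. We have shown that $|N(A_i)|\le m-1$.

We also need the following:

$$A\subseteq Z\subseteq N[A]\quad\Longrightarrow\quad |N(Z)|\ge|N(A)|. \tag{3}$$

Indeed, $K=Z\cap H$ is connected, and $U=Z\setminus H$ is contained in $N(H)$. By Lemma 5(2), $U^+$ avoids $N[H]$. Thus $N(K)\setminus U$ and $U^+$ are disjoint subsets of $N(Z)$. So $|N(Z)|\ge|N(K)|$, and (1) gives (3).

**Step 2: the members are pairwise disjoint.** Any vertex sets $A,A'$ satisfy the standard inequalities

$$|N(A\cup A')|+|N(A\cap A')|\le |N(A)|+|N(A')|, \tag{4}$$

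$$|N(A\setminus N[A'])|+|N(A'\setminus N[A])|\le |N(A)|+|N(A')|. \tag{5}$$

The first is submodularity of $|N[\,\cdot\,]|$. The second follows from the inclusion $N(A\setminus N[A'])\subseteq (N(A)\setminus A')\cup(A\cap N(A'))$ and its symmetric counterpart.

Suppose distinct members $A,A'$ intersect. By (2) and (4), $|N(A\cup A')|$ is smaller than both $|N(A)|$ and $|N(A')|$. By (3), neither member lies in the closed neighbourhood of the other. So $A\setminus N[A']$ and $A'\setminus N[A]$ are nonempty proper subsets of $A$ and $A'$. Now (2) contradicts (5).

**Step 3: extending a system to a touching member.** Say that a system *passes $A$ once* if its vertices in $A$ form one nonempty arc.

Suppose a $k$-system passes $A\in\mathcal M$ once and misses a member $A'$ that touches $A$. We show that the arc in $A$ can be replaced by an arc in $A\cup A'$, so that the new $k$-system still meets $A$ and passes $A'$ once.

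If the arc is a whole component, replace it by an edge between $A$ and $A'$.

Otherwise let $u,v\in N(A)$ be the vertices just before and after the arc; possibly $u=v$. Add to $G[A]$ two new vertices $u_0,v_0$, with neighbourhoods $N(u)\cap A$ and $N(v)\cap A$. Put $Z=N(A')\cap A$.

We claim that no single vertex separates $\{u_0,v_0\}$ from $Z$. This is clear for $u_0$ and $v_0$, since $A$ is connected. For $w\in A$, take a component $K$ of $G[A]-w$, which exists because $|A|\ge2$. Then $N(K)\subseteq N(A)\cup\{w\}$, and (2) forces equality. So $K$ contains both a neighbour of $u$ and a vertex of $Z$, proving the claim.

Menger's theorem now gives disjoint paths from $u_0$ and $v_0$ to $Z$. Joining their ends in $Z$ through the connected set $A'$ gives the required arc.

By Step 2, this operation does not affect whether any other member is met, or is passed once.

**Step 4: conclusion.** Suppose a $k$-system of the incidence graph covers $X$. We may assume that it has no edge components. Replace each $a_i$ by a suitable path in $A_i$. This gives a $k$-system of $G$ that passes each $A_i$ once.

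Partition the members of $\mathcal M$ missed by this system into as few sequences as possible, with consecutive members of each sequence touching. The first members of the sequences are pairwise remote, since otherwise two sequences could be joined.

Any $j$ of these first members together touch at least $j$ of the $A_i$. Otherwise, substituting them for the $A_i$ they touch would give more than $m$ pairwise remote members. By Hall's theorem, we can put a different $A_i$ in front of each sequence so that consecutive members still touch.

Apply Step 3 along each sequence in turn. The resulting $k$-system hits $\mathcal M$, a contradiction. ∎

## 4. Covering one side of a bipartite graph

The next proposition is related to Jackson's theorem [3] on a single cycle covering one side.

**Proposition 7.** *Let $B$ be bipartite with sides $X,Y$. Let $|X|=m$, let $D\ge m+1$, and put $p=D+2-m$. Suppose every vertex of $X$ has degree $D+1$ and is adjacent to at least $p$ leaves. If no $k$-system covers $X$, then*

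$$|Y|>(k+1)D-k^2 .$$

*If also $D\ge(k+1)^2$ or $p\ge4(k+1)$, then $|Y|>(k+1)D$.*

*Proof.* Clearly $m\ge k+1$ and $p\ge3$. Counting leaves gives

$$|Y|\ge mp. \tag{6}$$

Take a maximal family of disjoint cycles, of lengths $2j_1,2j_2,\dots$, and put $g=\sum(j_i-1)$. Adding the uncovered vertices of $X$ gives a system with $m-g$ components, so $m-g\ge k+1$.

These cycles have at most $4g$ vertices and meet every cycle of $B$. Any one vertex can be taken off all cycles by deleting at most $m-1$ edges. So deleting at most $4g(m-1)$ edges leaves a forest, and $m(D+1)-4g(m-1)<m+|Y|$. Therefore

$$|Y|>(k+1)D\qquad\text{if } m=k+1 \text{ or } D\ge4(m-1). \tag{7}$$

Suppose $p\ge4(k+1)$. If $3m\le4(k+1)$, then $D=m+p-2\ge4m-2$ and (7) applies. Otherwise $(k+1)/m+(k+1)/p<1$, and (6) gives $|Y|>(k+1)(m+p)>(k+1)D$.

For the other assertions, put $W=D+1-k$. Since $(k+1)W=(k+1)D+1-k^2$, it suffices to prove

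$$|Y|\ge(k+1)W,\qquad\text{and}\qquad |Y|\ge(k+1)W+k^2\ \text{ if } D\ge(k+1)^2. \tag{8}$$

We shall twice use the fact that if $a,b\ge k+2$ and $a+b=D+2$, then

$$ab\ge(k+2)(D-k)=(k+1)W+(D-2k-1). \tag{9}$$

In that situation $|Y|\ge ab$ implies (8).

Call a connected set of $B$ *rooted* if it meets $X$. Call it *light* if it is rooted and has at most $k$ neighbours. For any set $K$ and any $x\in K\cap X$,

$$|N(x)\cap K|\ge D+1-|N(K)|. \tag{10}$$

Let $K_1,\dots,K_t$ be a largest family of pairwise remote light sets. A component meeting $X$ is light, so $t\ge1$.

**Case 1: $t\ge k+1$.** Choose $x_i\in K_i\cap X$ for $i\le k+1$. Counting the sets $N(x_i)\cap K_i$ and the leaves at the other vertices of $X$ gives

$$|Y|\ge(k+1)W+3(m-k-1).$$

This proves the first part of (8), and also the second when $m\ge D-k$. If $m=k+1$, use (7). If $k+2\le m<D-k$, use (6) and (9).

**Case 2: $t\le k$.** No $t$-system hits all rooted sets. Let $A$ be the first rooted set, in the order $\prec$, such that no $t$-system hits $A$ together with all earlier rooted sets. Let $\mathcal F$ be the family of these earlier sets. By Lemma 4, $A$ is not light.

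Apply Lemma 5, with $t$ in place of $k$, to obtain $F$, $H$ and the sets $Q_u=[P_u]$. Put

$$s=|N(H)|,\qquad q=D+1-s.$$

The set $H$ is rooted and avoids $F$, so it does not precede $A$. Hence $s\ge|N(A)|\ge k+1$.

Call the $s+1$ pairwise remote sets $H,Q_u$ *regions*. Each region contains a rooted set with at most $s$ neighbours. By (10), each contains at least $q$ vertices of $Y$. If $q\ge k+2$, then $|Y|\ge(s+1)q$, and (9) finishes the proof. So assume $q\le k+1$.

*Every arc $P_u$ meets $X$.* Otherwise $P_u=\{u^+\}\subseteq Y$. Take $A'\in\mathcal F$ inside $Q_u$. It meets $F$, so $u^+\in A'$ and $u\in N(A')$. Let $K$ be a component of $B[A']-u^+$ that meets $X$. Then $K$ avoids $F$, and Lemma 5(3) gives

$$N(K)\subseteq (N(A')\setminus\{u\})\cup\{u^+\}.$$

Hence $K\prec A'$, so $K\in\mathcal F$. This contradicts the fact that $F$ hits $\mathcal F$.

Let $E$ be the set of vertices of $X$ that lie on $F$ but in no region, and let $h=|X\setminus V(F)|$. We have just shown that $m\ge s+|E|+h$, so $q\ge|E|+h+2$. Adding $h$ single vertices to $F$ covers $X$, so $t+h\ge k+1$. Together these give

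$$t-|E|\ge r,\qquad\text{where } r=k+3-q\ge2 .$$

We may therefore choose $x_i\in (K_i\cap X)\setminus E$ for $r$ different indices $i$.

*Each such $x_i$ has neighbours in at most one region.* If $x_i$ lies in a region, this follows from remoteness. Otherwise it lies in a component of $B-F$ that differs from $H$ and is adjacent to no $P_u$. It then has no neighbour in any region.

The $r$ disjoint sets $N(x_i)\cap K_i$ each have at least $W$ vertices. Their union avoids at least $s+1-r=W-2$ regions. Consequently

$$|Y|\ge rW+(W-2)q=(k+1)W+2(W-q).$$

Here $W-q=s-k>0$. Also $W-q\ge D-2k$, which exceeds $k^2$ when $D\ge(k+1)^2$. This proves (8). ∎

## 5. Proof of Theorem 1

Suppose $G$ has no 2-factor with at most $k$ cycles. By Lemma 3 it has no spanning $k$-system. Take $A_1,\dots,A_m$ from Proposition 6; necessarily $m\ge k+1$.

Choose $v_i\in A_i$, numbered so that $d(v_1)\le\dots\le d(v_m)$, and put $D=d(v_{k+1})$. These vertices are independent, so

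$$D\ge m+1\qquad\text{and}\qquad (k+1)D\ge\sigma_{k+1}\ge n .$$

In the incidence graph, attach $D+1-|N(A_i)|\ge D+2-m$ new leaves to each $a_i$. Leaves do not help a system to cover $X$, so the resulting graph satisfies the hypotheses of Proposition 7.

Let $Y$ be its second side. The sets $S,A_1,\dots,A_m$ are disjoint, and $|A_i|\ge d(v_i)+1-|N(A_i)|$. Thus

$$
\begin{aligned}
|Y|&=|S|+\sum_{i=1}^m\bigl(D+1-|N(A_i)|\bigr)\\
&\le n+\sum_{i=1}^m\bigl(D-d(v_i)\bigr)\\
&\le (k+1)D-(\sigma_{k+1}-n),
\end{aligned}
$$

where the last step uses $d(v_i)\ge D$ for $i>k+1$. In particular $|Y|\le(k+1)D$.

In case (a) we have $D\ge(k+1)^2$. In case (b) we have $|Y|\le(k+1)D-k^2$. In case (c) we have $D+2-m\ge4(k+1)$. Each contradicts Proposition 7. ∎

## 6. Proof of Theorem 2

A triangle-free induced subgraph of a claw-free graph has maximum degree at most two. So it has an independent set containing at least two fifths of its vertices. Taking a maximal family of disjoint triangles therefore shows that

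$$\text{every } Z\subseteq V(G) \text{ contains at least } (|Z|-5\alpha/2)/3 \text{ disjoint triangles.} \tag{11}$$

Fix such a family $\mathcal T$ for $Z=V(G)$. We run Pósa's procedure [10] while keeping these triangles together.

Grow a path greedily, subject to one rule: whenever it starts in or enters a triangle of $\mathcal T$, it visits the other two vertices of that triangle next. Stop when its last vertex $x$ has all its neighbours on the path. Let $C$ be the cycle or edge obtained by closing the subpath from the earliest neighbour of $x$ to $x$. If $x$ has no neighbour, let $C=\{x\}$.

Delete $C$ from the graph. This splits at most one triangle of $\mathcal T$, which we discard from $\mathcal T$. Repeat in the remaining graph.

The successive vertices $x$ are independent. So we obtain a spanning $\alpha$-system in which all but at most $\alpha$ of the original triangles appear as arcs. By Lemma 3, there is a 2-factor $F$ with $c\le\alpha$ cycles in which all but at most $6\alpha$ of them appear as arcs. Discard also the at most $\alpha$ triangles that are whole cycles of $F$.

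Let $M$ be the set of middle vertices of the remaining arcs. Then

$$|M|\ge\frac{n-5\alpha/2}{3}-7\alpha .$$

Any subset of $M$ can be removed from $F$ by using the third edges of the corresponding triangles. This leaves exactly $c$ cycles: a cycle containing one of the arcs has length at least four, and a cycle containing $j\ge2$ of them keeps at least $2j$ vertices.

By (11), $M$ itself contains at least $(n-31\alpha)/9\ge r$ disjoint triangles. Remove the vertices of $r-c$ of them from $F$, and add these triangles as new cycles. The resulting 2-factor has exactly $r$ cycles.

In particular, Conjecture B holds when $n\ge40\alpha$. In a claw-free graph, each vertex has at most two neighbours in an independent set. So $\delta>\alpha$ implies

$$n\ge\alpha+\alpha\delta/2\ge\alpha(\alpha+3)/2 .$$

This is at least $40\alpha$ when $\alpha\ge77$. When $\alpha\le76$, the bound $n\ge3040$ suffices.

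It remains to give the counterexamples.

- The wheel with five spokes is claw-free and has $n=6$, $\alpha=2$ and $\delta=3$. It has no two disjoint triangles, so it has no 2-factor with two cycles.
- The line graph of the triangular prism has $n=9$, $\alpha=3$ and $\delta=4$. A 2-factor with three cycles would partition the edges of the prism into triangles and three-edge stars. The three prism edges that lie in no triangle would belong to three different stars. The centres of these stars would be independent, but the prism has independence number two. ∎
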